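# Iterated $c_0$-sums and $\ell_\infty$-sums and their complemented subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal R$ be the smallest class of Banach spaces that contains $c_0$ and $\ell_\infty$ and is closed under countable $c_0$-sums and $\ell_\infty$-sums. Its members are the spaces $c_{0,\mathcal I}$, where $\mathcal I$ runs over the Fréchet ideals classified by Guevara and Uzcátegui. We solve the isomorphism problem for $\mathcal R$: two of these spaces are isomorphic only if their ideals are. We also determine the complemented subspaces of $\ell_\infty(c_0)$ and of $c_0(\ell_\infty)$. Each has exactly four infinite-dimensional ones, up to isomorphism. In contrast, $c_0(\ell_\infty(c_0(\ell_\infty)))$ has an infinite-dimensional complemented subspace that is not isomorphic to any member of $\mathcal R$.

MSC 2020: 46B03, 46B25, 46B26, 03E05.

## 1. Introduction

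Let $\mathcal I$ be an ideal on a countable set $D$ that contains the finite sets (we allow $D\in\mathcal I$). The space of bounded $\mathcal I$-null sequences is
$$c_{0,\mathcal I}=\{x\in\ell_\infty(D):\ \{i:|x(i)|\ge\varepsilon\}\in\mathcal I\text{ for all }\varepsilon>0\}.$$
This paper concerns the spaces of this form that arise from $c_0$ and $\ell_\infty$ by repeatedly taking finite or countable $c_0$-sums and $\ell_\infty$-sums. We denote their class by $\mathcal R$.

For $0<\alpha<\omega_1$ fix a sequence $(\alpha_n)_n$, constantly equal to $\beta$ if $\alpha=\beta+1$, and strictly increasing to $\alpha$ if $\alpha$ is a limit. Put
$$X_0=\ell_\infty,\qquad Y_0=c_0,\qquad X_\alpha=\Big(\bigoplus_nY_{\alpha_n}\Big)_{\ell_\infty},\qquad Y_\alpha=\Big(\bigoplus_nX_{\alpha_n}\Big)_{c_0}.$$
For instance, $X_1=\ell_\infty(c_0)$ and $Y_1=c_0(\ell_\infty)$ are the spaces of bounded and of compact operators from $\ell_1$ to $c_0$.

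Guevara and Uzcátegui [9] classified the family $\mathcal B$ of ideals generated from the ideal of finite sets by countable direct sums and orthogonals. Their work implies that every member of $\mathcal R$ is isometric to some $X_\alpha$, $Y_\alpha$ or $X_\alpha\oplus Y_\alpha$. Rincón-Villamizar and Uzcátegui [14] proved that $c_{0,\mathcal I}$ and $c_{0,\mathcal J}$ are isometric exactly when $\mathcal I$ and $\mathcal J$ are isomorphic, so this list has no isometric repetitions. See [13] for more recent work on the spaces $c_{0,\mathcal I}$.

These results leave open the isomorphic classification. Subspaces are of no help here, since every member of $\mathcal R$ other than $c_0$ both contains $\ell_\infty$ and embeds into it. Cembranos and Mendoza [5] proved that $X_1$ and $Y_1$ are not isomorphic, and we know of no corresponding result for the higher levels. Our first theorem settles the problem.

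**Theorem I.** *The spaces $X_\alpha$, $Y_\alpha$ and $X_\alpha\oplus Y_\alpha$, for $\alpha<\omega_1$, are pairwise non-isomorphic. Neither of $X_\alpha$, $Y_\alpha$ is isomorphic to a complemented subspace of the other. In particular, for $\mathcal I,\mathcal J\in\mathcal B$, the spaces $c_{0,\mathcal I}$ and $c_{0,\mathcal J}$ are isomorphic iff the ideals are isomorphic.*

The main idea comes from [9, Lemma 3.7]. An isomorphism from the orthogonal of a direct sum of ideals onto a direct sum has to send a tail of the blocks into finitely many blocks. Otherwise, choosing one point from each of infinitely many blocks gives a contradiction. This lowers the rank and permits an induction. We prove a version for operators (Lemma 3.2), in which points become vectors and the contradiction comes from Phillips's lemma. Algebraic relatives of this argument appear in the work of Köthe [11] and Chase [6].

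A space $Z$ is *primary* if in every decomposition $Z=E\oplus F$ one of the summands is isomorphic to $Z$.

**Theorem II.** *All the spaces $X_\alpha$ and $Y_\alpha$ are primary.*

For sums of classical sequence spaces, results of this kind go back to Casazza, Kottman and Lin [4]. The point of Theorem II is that it covers the whole hierarchy.

Pełczyński and Lindenstrauss showed that $c_0$ and $\ell_\infty$, respectively, are isomorphic to all their infinite-dimensional complemented subspaces. Complemented subspaces have been classified for few other $C(K)$-spaces (see [10]). As far as we know, $X_1$ and $Y_1$ were not among them.

**Theorem III.** *Let $Z$ be $\ell_\infty(c_0)$ or $c_0(\ell_\infty)$. Every infinite-dimensional complemented subspace of $Z$ is isomorphic to exactly one of $c_0$, $\ell_\infty$, $c_0\oplus\ell_\infty$ and $Z$.*

This suggests that $\mathcal R$ might be closed under taking infinite-dimensional complemented subspaces. It is not.

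**Theorem IV.** *The space $Y_3=c_0(\ell_\infty(c_0(\ell_\infty)))$ has an infinite-dimensional complemented subspace that is not isomorphic to any member of $\mathcal R$.*

Two questions remain. Theorems III and IV decide whether such a subspace exists for all members of $\mathcal R$ except $X_1\oplus Y_1$, $X_2$, $Y_2$, $X_2\oplus Y_2$ and $X_3$. What happens for these five? And how many complemented subspaces does $Y_3$ have, up to isomorphism?

## 2. Preliminaries and notation

Scalars are real, $\mathbb N=\{0,1,\dots\}$, and operators are bounded and linear. Finite direct sums carry the maximum norm. We write $U\simeq V$ if $U$ and $V$ are isomorphic, and $U\preceq V$ if $U$ is isomorphic to a complemented subspace of $V$.

An operator *factors through a space* $V$ if it has the form $ba$, where $a$ maps into $V$ and $b$ is defined on $V$. It *factors through an operator* $T$ if it has the form $bTa$. If an operator $S$ on $U$ factors through $V$ and $\|\mathrm{Id}-S\|<1$, then $U\preceq V$. In particular:

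(2.1) If a projection is a norm limit of operators that factor through $V$, then its range is $\preceq V$.

In a $c_0$-sum or an $\ell_\infty$-sum, $\iota_n$ and $\pi_n$ denote the inclusion of and the projection onto the $n$th summand. We write $p_N=\sum_{n<N}\iota_n\pi_n$ and $q_N=\mathrm{Id}-p_N$. The same letters are used for all sums.

An *ideal space* is a space $c_{0,\mathcal I}\subseteq\ell_\infty(D)$. Its unit vectors are $e_i$, and $R_A$ is multiplication by the indicator of $A\subseteq D$. For a functional $\mu$ on an ideal space, $A\mapsto\|\mu R_A\|$ is finitely additive. The *rows* of an operator $T$ into an ideal space are the functionals $x\mapsto(Tx)(i)$, and $\|T\|$ is the supremum of their norms. In a sum of ideal spaces, the coordinate sets of the summands are called *blocks*. We write $U\equiv V$ if a bijection of coordinates carries $U$ onto $V$.

Given ideals $\mathcal I_n$ on disjoint sets, $\bigoplus_n\mathcal I_n$ consists of the sets whose trace on the $n$th block lies in $\mathcal I_n$ for every $n$. The orthogonal $\mathcal I^\perp$ consists of the sets that meet each member of $\mathcal I$ in a finite set. From the definitions,
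$$c_{0,\bigoplus_n\mathcal I_n}=\Big(\bigoplus_nc_{0,\mathcal I_n}\Big)_{\ell_\infty},\qquad c_{0,(\bigoplus_n\mathcal I_n)^\perp}=\Big(\bigoplus_nc_{0,\mathcal I_n^\perp}\Big)_{c_0}.$$
Since $\mathcal I^{\perp\perp}=\mathcal I$ for $\mathcal I\in\mathcal B$, the class $\mathcal R$ consists of the spaces $c_{0,\mathcal I}$ with $\mathcal I\in\mathcal B$. The spaces $X_\alpha$ and $Y_\alpha$ correspond to the ideals called $P_\alpha$ and $Q_\alpha$ in [9]. Thus Theorem 3.2 and Lemmas 3.3 and 3.4 of [9] give the following.

**Lemma 2.1.**

1. *Every member of $\mathcal R$ is $\equiv$ to some $X_\alpha$, $Y_\alpha$ or $X_\alpha\oplus Y_\alpha$.*
2. *If $Z\in\{X_\alpha,Y_\alpha\}$ and $\beta<\alpha$, then $Z\equiv Z\oplus Z\equiv Z\oplus X_\beta\equiv Z\oplus Y_\beta$.*
3. *$\ell_\infty(X_\alpha)\equiv X_\alpha$ and $c_0(Y_\alpha)\equiv Y_\alpha$.*
4. *If $Z\in\{X_\alpha,Y_\alpha\}$, the sum of any infinitely many of the summands defining $Z$ is $\equiv Z$.*

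We shall use these classical facts; see [1, 7, 12].

* **(C1)** If $S:\ell_\infty\to c_0$ is an operator, then $(Se_k)(k)\to0$ (Phillips).
* **(C2)** Weak\* null sequences in $\ell_\infty^*$ are weakly null. Hence every operator $\ell_\infty\to c_0$ is weakly compact (Grothendieck).
* **(C3)** A weakly compact operator on a $C(K)$-space is strictly singular and maps weakly null sequences to norm null sequences. For a probability $\lambda$, a bounded subset of $L_1(\lambda)$ is relatively weakly compact iff it is uniformly integrable.
* **(C4)** An operator on a $C(K)$-space that is not weakly compact is an isomorphism on some copy of $c_0$ (Pełczyński). Copies of $c_0$ in separable spaces are complemented (Sobczyk).
* **(C5)** If $Z\simeq c_0(Z)$ or $Z\simeq\ell_\infty(Z)$, and $E\preceq Z\preceq E$, then $E\simeq Z$ (Pełczyński).
* **(C6)** An infinite-dimensional space $E\preceq c_0\oplus\ell_\infty$ is isomorphic to $c_0$, $\ell_\infty$ or $c_0\oplus\ell_\infty$.

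For (C6), recall that all operators $\ell_\infty\to c_0$ are strictly singular. The theorem of Edelstein and Wojtaszczyk [8] (see [12, Theorem 2.c.13]) then gives $E\simeq E'\oplus E''$ with $E'\preceq c_0$ and $E''\preceq\ell_\infty$. Now apply the theorems of Pełczyński and Lindenstrauss quoted in the introduction.

## 3. The family $\mathcal R$

In this section we prove Theorems I and II. The first rests on the following statement.

**Theorem 3.1.** *For all $\alpha<\omega_1$, $X_\alpha\not\preceq Y_\alpha$ and $Y_\alpha\not\preceq X_\alpha$.*

The next lemma is the tail argument described in the introduction. It will be used in all the remaining sections. Part (ii) is related to the fact that ultraproducts contain no complemented copy of $c_0$ [2].

**Lemma 3.2.** *Let $U_n,V_n$ be Banach spaces, $U=(\bigoplus U_n)_{\ell_\infty}$, $U^0=(\bigoplus U_n)_{c_0}$ and $V=(\bigoplus V_n)_{c_0}$. Let $T:U\to V$ be an operator. Then, as $N\to\infty$:*

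*(i) $\|q_NTq_N|_{U^0}\|\to0$;*

*(ii) $\|q_NTq_NSq_N\|\to0$ for every operator $S:V\to U$.*

**Proof.** We show that if either assertion fails, there are $c>0$, integers $N_0<N_1<\cdots$ and an operator $A:\ell_\infty\to U$ such that
$$\|q_{N_k}TAe_k\|>c\quad\text{for all }k.\tag{3.1}$$

If (i) fails, choose recursively $N_k$ and unit vectors $u_k$, supported on the summands in $[N_k,N_{k+1})$, with $\|q_{N_k}Tu_k\|>c$. Put $Aa=\sum_ka_ku_k$, the sum being taken coordinatewise.

If (ii) fails, choose in the same way unit vectors $v_k\in V$, supported in $[N_k,N_{k+1})$, with $\|q_{N_k}Tq_{N_k}Sv_k\|>c$. Define
$$\pi_nAa=\pi_nS\Big(\sum_{k:\,N_k\le n}a_kv_k\Big).$$
Then $\|A\|\le\|S\|$ and $Ae_k=q_{N_k}Sv_k$.

In both cases (3.1) holds. Choose norm one functionals $v_k^*$ with $v_k^*(q_{N_k}TAe_k)>c$. The formula $Bv=(v_k^*(q_{N_k}v))_k$ defines an operator $V\to c_0$, and $BTA$ contradicts (C1). ∎

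**Lemma 3.3.** *Let $U$ and $V$ be as in Lemma 3.2. If $U\preceq V$, then $U_N\preceq p_NV$ for all large $N$. If $V\preceq U$, then $V_N\preceq p_NU$ for all large $N$.*

**Proof.** Let $T:U\to V$ and $S:V\to U$ be operators. If $ST=\mathrm{Id}$, then
$$\mathrm{Id}_{U_N}=\pi_NSp_NT\iota_N+\pi_NSq_NT\iota_N.$$
The first term factors through $p_NV$, and the norm of the second tends to $0$ by Lemma 3.2(i). If $TS=\mathrm{Id}$, use
$$\mathrm{Id}_{V_N}=\pi_NTp_NS\iota_N+\pi_NTq_NS\iota_N$$
and Lemma 3.2(ii). ∎

**Proof of Theorem 3.1.** For $\alpha=0$, use the separability of $c_0$ and (C2). Let $\alpha>0$ and assume the result below $\alpha$. If $X_\alpha\preceq Y_\alpha$, then Lemmas 3.3 and 2.1(2) give, for some $N$,
$$Y_{\alpha_N}\preceq\bigoplus_{n<N}X_{\alpha_n}\preceq X_{\alpha_N}.$$
Likewise, $Y_\alpha\preceq X_\alpha$ gives $X_{\alpha_N}\preceq Y_{\alpha_N}$. Both contradict the inductive hypothesis. ∎

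**Proof of Theorem I.** By Theorem 3.1, none of the three spaces with index $\alpha$ is both $\preceq X_\alpha$ and $\preceq Y_\alpha$, and no two of them are isomorphic. By Lemma 2.1(2), every space with a smaller index is both $\preceq X_\alpha$ and $\preceq Y_\alpha$. So the spaces in the list are pairwise non-isomorphic. The assertion about ideals follows from Lemma 2.1(1). ∎

We turn to Theorem II. Let $Z\in\{X_\alpha,Y_\alpha\}$ have coordinate set $D$ and blocks $D_n$. We regard $X_0$ and $Y_0$ as sums of one-dimensional spaces, and start our inductions with the one-dimensional space.

Call $A\subseteq D$ *full* if $R_AZ\equiv Z$. By Lemma 2.1(4), if $M$ is infinite and $A_n\subseteq D_n$ is full in the $n$th summand for each $n\in M$, then $\bigcup_{n\in M}A_n$ is full. Induction and the pigeonhole principle now give:

(3.2) In every finite partition of a full set, some piece contains a full set.

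For $\alpha=0$, the following is Rosenthal's lemma [15].

**Lemma 3.4.** *Let $\nu_i$, $i\in D$, be positive finitely additive measures on $D$ of total mass at most $C$, and let $\varepsilon>0$. There is a full set $A$ such that $\nu_i(A\setminus\{i\})\le\varepsilon$ for all $i\in A$.*

**Proof.** The one-dimensional case is trivial. By induction, choose sets $A_n\subseteq D_n$, full in the summands, with $\nu_i(A_n\setminus\{i\})\le\varepsilon/2$ for $i\in A_n$. We construct infinite sets $\mathbb N=M_0\supseteq M_1\supseteq\cdots$ and integers $n_k\in M_k\setminus M_{k+1}$, shrinking the $A_n$ to smaller full sets along the way.

Given $M_k$, take $r$ with $C/r\le\varepsilon2^{-k-3}$, and let $F$ consist of the first $r$ elements of $M_k$. For each $i$ there is $m\in F$ with $\nu_i(D_m)\le C/r$. By (3.2), we can shrink each $A_n$, $n\in M_k\setminus F$, so that the same $m$ works for all its elements. Hence there are $n_k\in F$ and an infinite $M'\subseteq M_k\setminus F$ such that
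$$\nu_i(D_{n_k})\le\varepsilon2^{-k-3}\qquad(i\in A_n,\ n\in M').$$
Split $M'$ into $r$ infinite sets. By (3.2) again, after shrinking $A_{n_k}$, one of them, which we call $M_{k+1}$, satisfies
$$\nu_i\Big(\bigcup_{n\in M_{k+1}}D_n\Big)\le\varepsilon2^{-k-3}\qquad(i\in A_{n_k}).$$

The set $A_{n_k}$ is not changed after step $k$, so $A=\bigcup_kA_{n_k}$ is full. For $i\in A_{n_k}$ we have $\nu_i(A\setminus\{i\})\le\varepsilon/2+\sum_{l\le k}\varepsilon2^{-l-3}\le\varepsilon$. ∎

**Lemma 3.5.** *Let $T$ be an operator on $Z$ such that $|(Te_i)(i)|\ge c>0$ for all $i$ in a full set. Then $\mathrm{Id}_Z$ factors through $T$.*

**Proof.** By compressing $T$, we may assume that the full set is $D$. Let $\mu_i$ be the rows of $T$. Apply Lemma 3.4 to $\nu_i(A)=\|\mu_iR_A\|$ with $\varepsilon=c/2$. On $R_AZ\equiv Z$, the operator $R_ATR_A$ is within $c/2$ of a diagonal operator whose inverse has norm at most $1/c$. So it is invertible. ∎

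**Proof of Theorem II.** Let $P$ be a projection on $Z$. By (3.2), one of $P$ and $\mathrm{Id}-P$ satisfies the hypothesis of Lemma 3.5 with $c=1/2$. Its range $E$ then satisfies $E\preceq Z\preceq E$. By Lemma 2.1(3) and (C5), $E\simeq Z$. ∎

## 4. Complemented subspaces of $\ell_\infty(c_0)$ and $c_0(\ell_\infty)$

We deduce Theorem III from the following dichotomy.

**Theorem 4.1.** *Let $P$ be a projection on $Z\in\{X_1,Y_1\}$. Either $\mathrm{Id}_Z$ factors through $P$, or $P$ is a norm limit of operators that factor through $c_0\oplus\ell_\infty$.*

The two spaces need different arguments, but the first alternative is detected in the same way. Say that an operator $T$ on $Z$ is *$c$-large on* $[N,M)$ if there are distinct coordinates $i_l$ and disjointly supported vectors $x_l$ of norm at most one ($l\in\mathbb N$), all within the blocks indexed by $[N,M)$, such that $|(Tx_l)(i_l)|\ge c$ for all $l$.

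**Lemma 4.2.** *Let $c>0$. If for every $N$ there is $M$ such that $T$ is $c$-large on $[N,M)$, then $\mathrm{Id}_Z$ factors through $T$.*

**Proof.** Let $B\in\{c_0,\ell_\infty\}$ be the summand of $Z$. An interval on which $T$ is $c$-large gives contractions
$$u:B\to(p_M-p_N)Z,\quad ua=\sum_la_lx_l,\qquad v:(p_M-p_N)Z\to B,\quad vx=(x(i_l))_l,$$
where the first sum is pointwise. Take the direct sums of these maps over a sequence of disjoint intervals. We obtain contractions $\bar u,\bar v$ on $Z$ such that all diagonal entries of $\bar vT\bar u$ have modulus at least $c$. Now apply Lemma 3.5. ∎

### 4.1. The space $\ell_\infty(c_0)$

Here the dichotomy holds for all operators.

**Proposition 4.3.** *Let $T$ be an operator on $Z=\ell_\infty(c_0)$ through which the identity does not factor. Then $T$ is a norm limit of operators that factor through $c_0\oplus\ell_\infty$.*

**Proof.** Write $Z=c_{0,\mathcal I}\subseteq\ell_\infty(D)$ and fix $c>0$. By Lemma 4.2 there is $N$ such that $T$ is not $c$-large on any interval $[N,M)$. Put $T'=q_NTq_N$. Then $T-T'=p_NT+q_NTp_N$ factors through $c_0$.

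It suffices to find, for each $k\ge N$, an operator $T_k:\ell_\infty(D)\to c_0$ with
$$\|T_k\|\le2\|T\|,\qquad\|T_k|_Z-\pi_kT'\|\le2c.\tag{4.1}$$
Indeed, putting $T_k=0$ for $k<N$, we get an operator $(T_k)_k:\ell_\infty(D)\to Z$ whose restriction to $Z$ is within $2c$ of $T'$.

Fix $k\ge N$ and let $(\mu_j)_j$ be the rows of $\pi_kT'$. They form a weak\* null sequence. For $M>k$, the functionals $\mu_jp_M$ belong to $(p_MZ)^*=\ell_1$ and tend to $0$ coordinatewise. If $\limsup_j\|\mu_jp_M\|>c$, a gliding hump shows that $T$ is $c$-large on $[N,M)$. Hence $\limsup_j\|\mu_jp_M\|\le c$.

Put $\mu_j'(x)=\lim_M\mu_j(p_Mx)$. The limit exists because $\sum_n\|\mu_j\iota_n\|\le\|\mu_j\|$. Lemma 3.2(i), with $V=c_0$, gives
$$\lim_M\ \sup_{j\ge M}\|\mu_j'-\mu_jp_M\|=0.$$
Therefore $(\mu_j')$ is weak\* null and $\limsup_j\|\mu_j'\|\le c$. The functionals $\mu_j-\mu_j'$ are then the rows of an operator $S:Z\to c_0$ with $\|S\|\le2\|T\|$ and $S=Sq_M$ for all $M$.

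We claim that $S$ is weakly compact. The space $Z$ is isomorphic to a $C(K)$-space, namely the $\ell_\infty$-sum of copies of the space of convergent sequences. So if the claim fails, (C4) gives operators $u,v$ with $vSu=\mathrm{Id}_{c_0}$. Then $q_M(vS)q_Muq_M=q_M$ for all $M$, contrary to Lemma 3.2(ii).

Thus $S^{**}$ maps $Z^{**}$ into $c_0$. The canonical map $Z\to Z^{**}$ extends to a contraction $x\mapsto\hat x$ on $\ell_\infty(D)$, given by $\hat x(\mu)=\lim_{A\in\mathcal I}\mu(R_Ax)$. This limit along the directed set $\mathcal I$ exists because $A\mapsto\|\mu R_A\|$ is bounded and finitely additive. So $S$ extends to an operator $\ell_\infty(D)\to c_0$ of the same norm.

For the finitely many $j$ with $\|\mu_j'\|>2c$, replace the $j$th row of this extension by a Hahn–Banach extension of $\mu_j$. The resulting operator $T_k$ satisfies (4.1). ∎

### 4.2. The space $c_0(\ell_\infty)$

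From now on $W=c_0(\ell_\infty)$. For an operator $S$ from $\ell_\infty$ into an ideal space $V\subseteq\ell_\infty(D)$, put
$$w(S)=\sup\limsup_l\|Sx_l\|,$$
where the supremum is over all disjointly supported sequences in the unit ball of $\ell_\infty$.

We regard the rows $\mu_i$ of $S$ as Radon measures on $\beta\mathbb N$. As there are countably many, we can write $\mu_i=f_i\lambda$ for a Radon probability $\lambda$ that charges every point of $\mathbb N$. We call such a $\lambda$ a *control measure* for $S$. The next lemma is a quantitative form of Grothendieck's weak compactness criterion. Estimates of this type are known, and we prove the version we need.

**Lemma 4.4.** *The number $w(S)$ equals the distance $d$ from $S$ to the weakly compact operators $\ell_\infty\to\ell_\infty(D)$. It also equals*
$$\eta=\lim_{K\to\infty}\ \sup_i\int_{|f_i|>K}|f_i|\,d\lambda.$$

**Proof.** Bounded disjoint sequences are weakly null, so $w(S)\le d$ by (C3). The operator with rows $f_i1_{\{|f_i|\le K\}}\lambda$ factors through $L_2(\lambda)$, so $d\le\eta$.

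Let $0<c<\eta$. There are indices $i_l$ and Borel sets $C_l$ with $\lambda(C_l)\to0$ and $|\mu_{i_l}|(C_l)>c$. By passing to a subsequence and removing from each $C_l$ the later ones, we may assume that the $C_l$ are disjoint. Let $\nu$ be a weak\* cluster point of $(|\mu_{i_l}|)_l$. Then $\nu(C_l)\to0$. By regularity there are clopen sets $B_l$ with $|\mu_{i_l}|(B_l)>c$ and $\nu(B_l)\to0$.

Fix $\varepsilon>0$. We select a subsequence recursively, keeping $\nu(B)<\varepsilon$ for the union $B$ of the sets selected so far. Since $\nu$ is a cluster point, the next index $l$ can be taken arbitrarily large with $|\mu_{i_l}|(B)<\varepsilon$. The resulting sets $B_l\setminus B$ are disjoint and clopen, and $|\mu_{i_l}|(B_l\setminus B)>c-\varepsilon$. Hence $w(S)\ge c-\varepsilon$. ∎

Thus $w(S)=0$ iff $S$ is weakly compact. On operators $\ell_\infty\to\ell_\infty$, the seminorm $w$ is the quotient norm modulo the weakly compact operators. We also have $w(TS)\le\|T\|w(S)$, and $w(SR)\le w(S)w(R)$ for $R:\ell_\infty\to\ell_\infty$.

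Since $p_MW\equiv\ell_\infty$ for $M\geq 1$, we can define, for an operator $T$ on $W$,
$$\|T\|_w=\sup_Mw(T|_{p_MW})\le\|T\|.$$
Note that $\|ab\|_w\le w(a)\|b\|$ for $a:\ell_\infty\to W$ and $b:W\to\ell_\infty$.

**Lemma 4.5.** *Let $S:\ell_\infty\to W$ and $T:W\to W$ be operators. Then $w(q_NS)\to0$ and $w(TS)\le\|T\|_w\,w(S)$. In particular, $\|\cdot\|_w$ is a submultiplicative seminorm.*

**Proof.** The sequence $w(q_NS)$ is non-increasing. Suppose it stays above some $c>0$. By Lemma 4.4, for each $N$ there is a coordinate $i_N$, in a block of index at least $N$, with $\int_{|f_{i_N}|>N}|f_{i_N}|\,d\lambda>c$. The rows $\mu_{i_N}$ are weak\* null. By (C2) and (C3) their densities are uniformly integrable, a contradiction.

For the second assertion, let $N\to\infty$ in
$$w(TS)\le w(T|_{p_NW})\,w(p_NS)+\|T\|\,w(q_NS).\qquad∎$$

**Lemma 4.6.** *If $G$ is an operator on $W$ with $\|G\|_w=0$, then $G^2$ is a norm limit of operators that factor through $c_0$.*

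**Proof.** Let $S:\ell_\infty\to W$ have control measure $\lambda$. For a finite partition $\sigma$ of $\mathbb N$, let $\mathbb E_\sigma$ be the associated conditional expectation with respect to $\lambda$. It is a contraction on $\ell_\infty$, and its range is isometric to some $\ell_\infty^d$. As $\sigma$ is refined, $\mathbb E_\sigma\to\mathrm{Id}$ uniformly on compact subsets of $L_1(\lambda)$. This has two consequences.

(a) If $S$ is compact, then $\|S(\mathrm{Id}-\mathbb E_\sigma)\|\to0$. Indeed, the densities of its rows form a relatively compact subset of $L_1(\lambda)$.

(b) If $S$ and $R:\ell_\infty\to\ell_\infty$ are weakly compact, then $\|S(\mathrm{Id}-\mathbb E_\sigma)R\|\to0$. Indeed, by dominated convergence, the image of the unit ball under $R$ is relatively compact in $L_1(\lambda)$. So the uniformly bounded functions $(\mathrm{Id}-\mathbb E_\sigma)Rx$, $\|x\|\le1$, tend to $0$ in $L_1(\lambda)$ uniformly in $x$. The densities of the rows of $S$ are uniformly integrable, which gives the assertion.

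All the operators $G\iota_r$ are weakly compact. By (b), choose conditional expectations $\mathbb E_r$ with
$$\|G\iota_r(\mathrm{Id}-\mathbb E_r)\pi_rG\iota_t\|\le2^{-r}\qquad(t\le r).$$
Put $\mathbb E=\bigoplus_r\mathbb E_r$ and $G'=G(\mathrm{Id}-\mathbb E)G$. For each $t$,
$$G'\iota_t=\sum_rG\iota_r(\mathrm{Id}-\mathbb E_r)\pi_rG\iota_t.$$
The series converges in norm and its terms are compact by (C3). So $G'\iota_t$ is compact.

Given $\varepsilon>0$, use (a) to choose $\mathbb E'_t$ with $\|G'\iota_t(\mathrm{Id}-\mathbb E_t')\|\le\varepsilon2^{-t}$, and put $\mathbb E'=\bigoplus_t\mathbb E_t'$. Then
$$\|G^2-G\mathbb EG-G'\mathbb E'\|=\|G'(\mathrm{Id}-\mathbb E')\|\le2\varepsilon.$$
The ranges of $\mathbb E$ and $\mathbb E'$ are isometric to $c_0$, which proves the lemma. ∎

**Proof of Theorem 4.1.** Proposition 4.3 covers $X_1$. Let $P$ be a projection on $W$ through which the identity does not factor.

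We first show that $\|q_NPq_N\|_w\to0$. Otherwise this non-increasing sequence stays above some $c>0$. By Lemma 4.5, for each $N$ there is $M$ such that the compression of $P$ to $(p_M-p_N)W$ has $w>c$. This gives disjoint vectors $x_l$ in the unit ball and coordinates $i_l$, all within these blocks, with $|(Px_l)(i_l)|>c$. Each coordinate $i$ occurs only finitely often, since $\sum_l|(Px_l)(i)|\le\|P\|$. So $P$ is $c$-large on $[N,M)$, contrary to Lemma 4.2.

Choose $N$ so large that $K=Pq_NPq_NP$ satisfies $\|K\|_w<1$. We have $PK=KP=K$. Moreover, $P-K=P(p_NP+q_NPp_N)P$ factors through $\ell_\infty$. Write $P-K=ab$ with $a:\ell_\infty\to W$ and $b:W\to\ell_\infty$.

We do not have completeness for $\|\cdot\|_w$, so we sum the relevant series on $\ell_\infty$. Put
$$z_m=\sum_{j<m}(j+1)\,bK^ja.$$
By Lemma 4.5, $w(bK^ja)\le\|b\|\,\|K\|_w^j\,\|a\|$. As $w$ is a quotient norm, there is an operator $z$ on $\ell_\infty$ with $w(z-z_m)\to0$. Hence $\|azb-az_mb\|_w\to0$. On the other hand,
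$$az_mb=(P-K)^2\sum_{j<m}(j+1)K^j=P-(m+1)K^m+mK^{m+1}.$$
It follows that $G=P-azb$ satisfies $\|G\|_w=0$. Since $P-G^2=P^2-G^2$ factors through $\ell_\infty$, Lemma 4.6 finishes the proof. ∎

**Proof of Theorem III.** Let $E$ be the infinite-dimensional range of a projection on $Z$. In the first case of Theorem 4.1, $E\simeq Z$ by (C5). In the second, $E\preceq c_0\oplus\ell_\infty$ by (2.1), and (C6) applies. The four spaces are distinct by Theorem I. ∎

## 5. An example of a complemented subspace outside $\mathcal R$

By Lemma 2.1, every $V\in\mathcal R$ satisfies $X_2\preceq V$ or $V\preceq Y_2$. So Theorem IV is a consequence of the following result.

**Theorem 5.1.** *There is a complemented subspace $E$ of $Y_3$ such that $X_2\not\preceq E$ and $E\not\preceq Y_2$.*

The construction uses operators on $W=c_0(\ell_\infty)$ that are small for $\|\cdot\|_w$ and yet far from factoring through $c_0$.

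Take as coordinate set of $W$ the family $D$ of finite subsets of $\mathbb N$ whose cardinality is a power of two, with blocks $D_j=\{s\in D:\min s=j\}$. If $|s|>1$, let $s^-$ and $s^+$ be the lower and upper halves of $s$. Define
$$(Hf)(s)=\tfrac12\big(f(s^-)+f(s^+)\big)\ \text{ if }|s|>1,\qquad(Hf)(s)=0\ \text{ if }|s|=1.$$
Since $\min s^\pm\ge\min s$, this is a contraction on $W$. If $|s|\ge2^m$, then $(H^mf)(s)$ is the mean of $f$ over the $2^m$ consecutive pieces of $s$ of equal size. Otherwise it is $0$. For $L\ge1$ put
$$C_L=\frac1L\sum_{m<L}H^m.$$

**Lemma 5.2.** *The $C_L$ are commuting contractions, $C_1=\mathrm{Id}$, and:*

*(i) $\|C_LC_l-C_L\|\le2l/L$;*

*(ii) $\|C_L\|_w\le2/L$;*

*(iii) $\|q_JC_Lq_J-S\|\ge1$ for every $J$ and every operator $S$ on $W$ that factors through $c_0$.*

**Proof.** (i) This follows from $\|C_LH^m-C_L\|\le2m/L$.

(ii) Fix $M$. All but finitely many coordinates $t$ of $p_MW$ satisfy $\min t<M\le\max t$. At most one of the $2^m$ pieces of a given $s$ has this property. So $H^m|_{p_MW}$ is within $2^{-m}$ of a finite rank operator. Thus $\|H^m\|_w\le2^{-m}$, and (ii) follows.

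(iii) Fix $\delta>0$. Each $S\iota_j$ is weakly compact by (C2), so $A_j=\{t\in D_j:\|Se_t\|>\delta\}$ is finite. Choose $s=\{j_1<\dots<j_{2^L}\}$ such that $j_1\ge J$ and each $j_{k+1}$ exceeds all elements of all sets in $A_{j_1}\cup\dots\cup A_{j_k}$. Then $\|Se_t\|\le\delta$ for every $t\in D$ with $t\subseteq s$ and $|t|\ge2$.

Let $f$ be the sum of the $e_t$ over the $2^L-1$ pieces obtained from $s$ by $0,1,\dots,L-1$ halvings. Then $\|f\|=1$, $(q_JC_Lq_Jf)(s)=1$ and $\|Sf\|\le2^L\delta$. Since $\delta$ is arbitrary, (iii) follows. ∎

Next we build projections from the $C_L$. The formulas are modelled on the standard representation of a Besov space as a retract of a sequence space [3, §6.4]. We write an operator $T$ on $W^{n+1}$ as a matrix $(T^{kl})_{0\le k,l\le n}$.

**Lemma 5.3.** *For each $n$ there are a projection $\Pi_n$ and an operator $B_n$ on $W^{n+1}$, and an integer $L_n$, such that:*

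*(i) $\|\Pi_n-B_n\|\le2^{-n}$;*

*(ii) $\|B_n^{kl}\|\le4$, and $B_n^{kl}=0$ if $|k-l|>2$;*

*(iii) $\|B_n^{kl}\|_w\le2^{2-n}$ if $k<n$;*

*(iv) $\|\Pi_n^{00}-C_{L_n}\|\le2^{1-n}$.*

**Proof.** Fix $n$ and let $r\ge2^{n+1}$ be an integer. Put $F_k=C_{r^{n-k}}$ for $0\le k\le n$, $F_k=0$ for $k<0$, and $F_k=\mathrm{Id}$ for $k>n$. By Lemma 5.2(i),
$$\|F_kF_l-F_k\|\le2/r\qquad(k<l).\tag{5.1}$$
For $0\le k\le n$ let $\varphi_k=F_k-F_{k-1}$ and $\psi_k=F_{k+1}-F_{k-2}$. These operators have norm at most $2$, and $\sum_k\varphi_k=\mathrm{Id}$. By (5.1),
$$\|\psi_k\varphi_k-\varphi_k\|\le8/r,\qquad\|\varphi_k\psi_l\|\le8/r\quad\text{if }|k-l|>2.$$

Define $u:W\to W^{n+1}$ and $v:W^{n+1}\to W$ by
$$uf=(\varphi_kf)_k,\qquad v(g_k)_k=\sum_k\psi_kg_k.$$
Their norms are bounded independently of $r$, and $\|vu-\mathrm{Id}\|\to0$ as $r\to\infty$. So for large $r$ we have a projection $\Pi_n=u(vu)^{-1}v$, and $\|\Pi_n-uv\|\to0$.

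Let $B_n^{kl}=\varphi_k\psi_l$ if $|k-l|\le2$, and $B_n^{kl}=0$ otherwise. Then (ii) holds and $\|uv-B_n\|\to0$. Fix $r$ so large that (i) holds. For $k<n$, Lemma 5.2(ii) gives $\|\varphi_k\|_w\le4/r$, which yields (iii). Finally, $B_n^{00}=F_0F_1$ is within $2/r$ of $F_0$, so (iv) holds with $L_n=r^n$. ∎

Let $Z$ be the space of bounded families $g=(g_{k,n})_{0\le k\le n}$ in $W$ such that $\lim_k\sup_{n\ge k}\|g_{k,n}\|=0$. It is a $c_0$-sum, indexed by $k$, of copies of $\ell_\infty(W)=X_2$. Hence $Z\equiv Y_3$.

Define $P$ and $B$ by applying $\Pi_n$ and $B_n$, respectively, to $(g_{k,n})_{k\le n}$ for each $n$. By Lemma 5.3(ii), $B$ is a bounded operator on $Z$. By Lemma 5.3(i),
$$\|((P-B)g)_{k,n}\|\le2^{-n}\|g\|\le2^{-k}\|g\|.$$
So $P$ is a bounded projection on $Z$. We put $E=PZ$.

**Lemma 5.4.** *$E\not\preceq Y_2$.*

**Proof.** Otherwise $P$ factors through $Y_2=c_0(X_1)$, and so does the operator $\pi_0P\iota_0=\bigoplus_n\Pi_n^{00}$ on $\ell_\infty(W)$. Write the latter as $ba$ with $a:\ell_\infty(W)\to Y_2$. By Lemma 3.2(i),
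$$\|\Pi_n^{00}-\pi_nbp_na\iota_n\|\le\|b\|\,\|q_na\iota_n\|\to0.$$
Since $p_nY_2\equiv X_1$, Lemma 5.3(iv) gives an integer $L$ and operators $a':W\to X_1$ and $b':X_1\to W$ with $\|C_L-b'a'\|<1/2$.

By Lemma 3.2(ii), $\|q_Jb'q_Ja'q_J\|<1/2$ for large $J$. Therefore
$$\|q_JC_Lq_J-q_Jb'p_Ja'q_J\|<1.$$
As $p_JX_1\equiv c_0$, this contradicts Lemma 5.2(iii). ∎

For the other half of Theorem 5.1 we need a seminorm on operators between arbitrary Banach spaces. Given $T:U\to V$, put
$$\theta(T)=\sup\Big\{\lim_J\|q_JbTaq_J\|_w:\ a:W\to U\text{ and }b:V\to W\text{ are contractions}\Big\}.$$
The limit exists because the sequence is non-increasing. Clearly $\theta$ is a seminorm, $\theta(T)\le\|T\|$, $\theta(RTS)\le\|R\|\theta(T)\|S\|$ and $\theta(\mathrm{Id}_W)=1$.

**Lemma 5.5.**

*(i) For every operator $S:\ell_\infty(W)\to W$, we have $\theta(S\iota_m)\to0$.*

*(ii) If $G=\bigoplus_nG_n$ is a bounded diagonal operator on $\ell_\infty(W)$, then $\theta(G)\le\sup_n\|G_n\|_w$.*

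**Proof.** (i) By the first assertion of Lemma 4.5, $\theta$ vanishes on operators that factor through $\ell_\infty$. So $\theta(p_mS\iota_m)=0$. By Lemma 3.2(i), $\|q_mS\iota_m\|\to0$.

(ii) Let $a:W\to\ell_\infty(W)$ and $b:\ell_\infty(W)\to W$ be contractions. By Lemma 3.2(ii), $\|q_JbGq_Jaq_J\|\to0$. It remains to estimate $bGp_Ja$. Identify $W^J$ with $W$ by merging the blocks that have the same index. Submultiplicativity then gives
$$\|bGp_Ja\|_w\le\Big\|\bigoplus_{n<J}G_n\Big\|_w\le\max_{n<J}\|G_n\|_w.\qquad∎$$

**Proof of Theorem 5.1.** In view of Lemma 5.4, it remains to show that $X_2\not\preceq E$. Suppose that $bPa=\mathrm{Id}_{X_2}$, where $a:X_2\to Z$ is a contraction and $b:Z\to X_2$. Fix $\varepsilon>0$ with $3\varepsilon\|b\|<1$. By Lemma 3.2(i) there is $N\ge1$ such that
$$\|q_NPa\iota_m\|\le\varepsilon\qquad(m\ge N).$$

For $M>N+2$, write the projection $p_N$ of $Z$ as $p'+p''$. Here $p'$ keeps the entries $g_{k,n}$ with $k<N$ and $n<M$, and $p''$ keeps those with $k<N$ and $n\ge M$.

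We have $\|p''(P-B)\|\le2^{-M}$. The operator $p''B$ is a sum of at most $5N$ terms, one for each pair $(k,l)$ with $k<N$ and $|k-l|\le2$. Each term is the diagonal operator $\bigoplus_{n\ge M}B_n^{kl}$ composed on both sides with contractions. By Lemmas 5.3(iii) and 5.5(ii),
$$\theta(p''P)\le(20N+1)2^{-M}.$$
Fix $M$ so that this is at most $\varepsilon$.

The space $p'Z$ is a finite sum of copies of $W$, so $p'Z\equiv W$. By Lemma 5.5(i), there is $m\ge N$ with $\theta(p'Pa\iota_m)\le\varepsilon$. Since $\mathrm{Id}_Z=q_N+p''+p'$, we obtain
$$1=\theta(\mathrm{Id}_W)=\theta(\pi_mbPa\iota_m)\le\|b\|\,\theta(Pa\iota_m)\le3\varepsilon\|b\|<1,$$
a contradiction. ∎

## References

[1] F. Albiac and N. J. Kalton. *Topics in Banach Space Theory*. Springer, 2006.

[2] A. Avilés, F. Cabello Sánchez, J. M. F. Castillo, M. González and Y. Moreno. On ultrapowers of Banach spaces of type $\mathcal L_\infty$. *Fund. Math.* 222 (2013), 195–212.

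[3] J. Bergh and J. Löfström. *Interpolation Spaces: An Introduction*. Springer, 1976.

[4] P. G. Casazza, C. A. Kottman and B.-L. Lin. On some classes of primary Banach spaces. *Canad. J. Math.* 29 (1977), 856–873.

[5] P. Cembranos and J. Mendoza. The Banach spaces $\ell_\infty(c_0)$ and $c_0(\ell_\infty)$ are not isomorphic. *J. Math. Anal. Appl.* 367 (2010), 461–463.

[6] S. U. Chase. On direct sums and products of modules. *Pacific J. Math.* 12 (1962), 847–854.

[7] J. Diestel. *Sequences and Series in Banach Spaces*. Springer, 1984.

[8] I. S. Edelstein and P. Wojtaszczyk. On projections and unconditional bases in direct sums of Banach spaces. *Studia Math.* 56 (1976), 263–276.

[9] F. Guevara and C. Uzcátegui. Fréchet Borel ideals with Borel orthogonal. arXiv:1312.4095.

[10] W. B. Johnson, T. Kania and G. Schechtman. Closed ideals of operators on and complemented subspaces of Banach spaces of functions with countable support. *Proc. Amer. Math.Soc.* 144 (2016), 4471–4485.

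[11] G. Köthe. Die konvergenzfreien linearen Räume abzählbarer Stufe. *Math. Ann.* 111 (1935), 229–258.

[12] J. Lindenstrauss and L. Tzafriri. *Classical Banach Spaces I*. Springer, 1977.

[13] M. A. Rincón-Villamizar, V. S. Ronchim and C. Uzcátegui Aylwin. Structure properties of Banach spaces of $\mathcal I$-null sequences. arXiv:2609.17972.

[14] M. A. Rincón-Villamizar and C. Uzcátegui Aylwin. Banach spaces of $\mathcal I$-convergent sequences. arXiv:2309.08076.

[15] H. P. Rosenthal. On relatively disjoint families of measures, with some applications to Banach space theory. *Studia Math.* 37 (1970), 13–36.
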